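\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Wilmshurst's conjecture and two pencils of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee, Lerario, and Lundberg that disproved Wilmshurst's conjecture on the valence of harmonic polynomials.
The proof intersects $n$ lines through one point with $m$ lines through another and applies the intermediate value theorem.
Then we show that the same examples have at least $nm+n$ zeros for all degrees $n>m\geq 1$, so that the conjecture fails whenever $3\leq m\leq n-2$.
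\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be complex polynomials of degrees $n>m\geq 1$, and let $N_F$ be the number of distinct zeros of the harmonic polynomial
$$F(z)=p(z)+\ol{q(z)}.$$
The equation $F=0$ is a pair of real equations of degree $n$. A. S. Wilmshurst \cite{Wilm98} showed that Bezout's bound always applies to it.

\begin{thm}[Wilmshurst]
The zero set of $F$ is finite, and $N_F\leq n^2$.
\end{thm}

This estimate takes no account of $m$.

\smallskip
\noindent {\bf Question:} How large can $N_F$ be when both degrees are prescribed?
\smallskip

Wilmshurst conjectured that
\begin{equation}\label{eq:Wilmshurst}
N_F\leq 3n-2+m(m-1).
\end{equation}
The inequality is true and sharp for $m=n-1$ \cite{Wilm98,BHS} and for $m=1$ \cite{KS,Geyer}.
It was disproved by S.-Y. Lee, A. Lerario, and E. Lundberg \cite{LLL}, who found examples with $m=n-3$ and at least $n^2-3n+\mathcal{O}(1)$ zeros, where \eqref{eq:Wilmshurst} allows only $n^2-4n+10$.
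Their proof follows the branches of a level curve of degree $n$. It locates the critical points, keeps two of them off the curve by Niven's theorem on rational values of the cosine, and finds the ends of the branches by estimating the variation of an argument.

Related constructions gave computer-certified counterexamples \cite{HLLM}, counterexamples with $m=n-2$ and roughly $n^2-1.47n$ zeros \cite{LS}, and examples with at least $m^2+m+n$ zeros for all $n>m$ \cite{KLS}.
Lundberg \cite{Lundberg} obtained $\lceil n\sqrt m\,\rceil$ zeros by taking a random $q$ in
\begin{equation}\label{eq:family}
F(z)=\eps z^n+q(z)+\ol{q(z)},
\end{equation}
and asked for a choice of $q$ that gives asymptotically $mn$ zeros \cite[Section 4.2]{Lundberg}.
None of these results implies the theorem of \cite{LLL} for large $n$.

In Section \ref{sec:counter} we prove that theorem by showing that
\begin{equation}\label{eq:example}
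F(z)=cz^n+(1+z)^m+(1+\ol z)^m
\end{equation}
has at least $nm$ zeros for a suitable small $c\in\CC$. The argument uses no result from the papers above, but it borrows two ideas from them.
The family \eqref{eq:family}, and the method of restricting it to $n$ lines and treating $\eps z^n$ as a perturbation, are taken from \cite{Lundberg}.
Intersecting two pencils of lines is the idea behind Wilmshurst's examples for $m=n-1$.
What we add is the observation that the two ideas combine: when $q$ is a power of a linear function, its real part has $m$ simple zeros on all $n$ lines at once. This also answers Lundberg's question.

In Section \ref{sec:more}, which is not needed for the theorem of \cite{LLL}, we find $n$ further zeros of \eqref{eq:example}.
The resulting lower bound $nm+n$ appears to be new.
It is within a factor of four of the upper bound $N_F\leq(4m+1)n-5m$ in the recent preprint of Lundberg, Rosen, and Zhang \cite{LRZ}.

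\section{Counterexamples to Wilmshurst's conjecture}\label{sec:counter}

\begin{thm}[Lee, Lerario, and Lundberg]\label{thm:LLL}
Let $n\geq4$ and $m=n-3$. There are polynomials $p$ of degree $n$ and $q$ of degree $m$ for which $\ol{p(z)}=q(z)$ has at least
\begin{equation}\label{eq:LLL}
n^2-4n+4\,\bigg\lfloor\frac{n-2}{\pi}\arctan \frac{\sqrt{n^2-2n}}{n}\bigg\rfloor+2
\end{equation}
solutions.
\end{thm}

We deduce this from a statement about arbitrary degrees.

\begin{thm}\label{thm:nm}
For all $n>m\geq1$ there is a $c\neq0$ such that the harmonic polynomial \eqref{eq:example} has at least $nm$ distinct zeros.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:LLL}]
Take $c$ from Theorem \ref{thm:nm}, and put $p(z)=cz^n+(1+z)^m$ and $q(z)=-(1+z)^m$. These have degrees $n$ and $m$, and $\ol{p(z)}-q(z)=\ol{F(z)}$. So the equation has at least $nm=n^2-3n$ solutions.
The arctangent in \eqref{eq:LLL} is less than $\pi/4$, so \eqref{eq:LLL} is less than $n^2-4n+(n-2)+2=n^2-3n$.
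\end{proof}

We turn to Theorem \ref{thm:nm}. Fix a real $\alpha$ with $\alpha/\pi$ irrational, and let $c=\eps\,\ee^{-\ii n\alpha}$, where $\eps\neq0$ is real.
Consider the $n$ lines through the origin
$$L_j=\{t\ee^{\ii\theta_j}: t\in\RR\},\qquad \theta_j=\alpha+\frac{j\pi}{n},\qquad j=0,\dots,n-1.$$
On each of them $F$ is a real polynomial in $t$:
\begin{equation}\label{eq:restrict}
F(t\ee^{\ii\theta_j})=(-1)^j\eps t^n+u_j(t),\qquad u_j(t)=2\re\,(1+t\ee^{\ii\theta_j})^m.
\end{equation}

\begin{lemma}\label{lem:roots}
Each $u_j$ has exactly $m$ real roots, and they are simple.
\end{lemma}

\begin{proof}
The function $\re\,(1+z)^m$ vanishes on the $m$ lines through $-1$ that make the angles $(2k+1)\pi/(2m)$, $k=0,\dots,m-1$, with the real axis.
Since $\theta_j/\pi$ is irrational, $L_j$ is parallel to none of them and does not pass through $-1$.
It therefore meets them in $m$ distinct points (see Figure \ref{fig:pencils}).
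This gives $m$ distinct real roots of $u_j$. As $\deg u_j\leq m$ and $u_j(0)=2\neq0$, there are no other roots and these are simple.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\clip (-4,-4.1) rectangle (3.4,4.1);
\foreach \sa in {15,45,75,105,135,165} {\draw (\sa:-6)--(\sa:6);}
\foreach \sd in {30,90,150} {\draw[dashed,shift={(-1,0)}] (\sd:-6)--(\sd:6);}
\foreach \sa in {15,45,75,105,135,165} {
  \foreach \sd in {30,90,150} {
    \pgfmathsetmacro{\rad}{sin(\sd)/sin(\sa-\sd)}
    \fill (\sa:\rad) circle (2.2pt);
  }
}
\end{tikzpicture}
\caption{\label{fig:pencils} $n=6$, $m=3$, $\alpha\approx\pi/12$. The solid lines through $0$ are the $L_j$, and the dashed lines through $-1$ form the zero set of $\re\,(1+z)^m$. For small $\eps$, there is a zero of $F$ near each of the $18$ marked points.}
\end{center}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:nm}]
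By Lemma \ref{lem:roots}, for each $j$ there are points
\begin{equation}\label{eq:points}
t_{j,0}<t_{j,1}<\dots<t_{j,m}
\end{equation}
at which $u_j$ is nonzero and alternates in sign. They do not depend on $\eps$.
Take $|\eps|$ so small that $|\eps t_{j,k}^n|<|u_j(t_{j,k})|$ for all $j$ and $k$.
Then the polynomial \eqref{eq:restrict} also alternates in sign at these points, so $F$ has at least $m$ zeros on $L_j$ by the intermediate value theorem.
The lines $L_j$ meet only at the origin, and $F(0)=2$. Hence these $nm$ zeros are distinct.
\end{proof}

\begin{remark}
Finiteness of the zero set can be seen directly. The function $\im F=\im(cz^n)$ vanishes only on the lines $L_j$, and on each of them $F$ is a polynomial of degree $n$.
\end{remark}

\section{The zeros far from the origin}\label{sec:more}

The zeros found so far stay bounded as $\eps\to0$. Others appear farther out, where $cz^n$ overtakes the remaining terms.

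\begin{thm}\label{thm:more}
For all $n>m\geq1$ there is a $c\neq0$ such that the harmonic polynomial \eqref{eq:example} has at least $nm+n$ distinct zeros.
\end{thm}

\begin{cor}\label{cor:fails}
Wilmshurst's conjecture \eqref{eq:Wilmshurst} is false whenever $3\leq m\leq n-2$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:fails}]
We have
$$nm+n-\big(3n-2+m(m-1)\big)=(m-2)(n-m-1)>0. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:more}]
Let $R$ exceed the modulus of every root of every $u_j$. In \eqref{eq:points} we may take $t_{j,0}=-R$ and $t_{j,m}=R$.
With $|\eps|$ as before, $F$ has at least $nm$ zeros in $|z|<R$, for either sign of $\eps$.

The origin divides the lines $L_j$ into $2n$ rays. On each ray, the sign of $F$ at $|z|=R$ is that of $\re\,(1+z)^m$, which does not depend on $\eps$.
The sign of $F$ near infinity is that of $cz^n$, which is reversed when $\eps$ is replaced by $-\eps$.
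So on each ray these two signs disagree for one of the two choices $\pm\eps$, and one choice makes them disagree on at least $n$ rays.
Each such ray contains a zero of $F$ with $|z|>R$.
\end{proof}

\begin{remark}
For $m=n-3$, Theorem \ref{thm:more} gives $n^2-2n$ zeros, which exceeds \eqref{eq:LLL} by more than $n$.
For $m=n-2$ it gives $n^2-n$, and for $m=n-1$ it recovers the sharp value $n^2$.
It does not give the maximum in general: for $m=1$ it yields $2n$, while the maximum is $3n-2$ \cite{KS,Geyer}.
\end{remark}

\end{document}
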